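\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\cut}{CUT}
\newcommand{\cutd}{\cut_+}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\bigO}{O}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{Steiner Cut Dominants and the Subtour Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conforti and Kaibel proved that, for each $\tau$, the non-trivial facets of all Steiner cut dominants with $\tau$ terminals are generated by finitely many irreducible inequalities, so that their coefficients are bounded in terms of $\tau$. They determined these inequalities for $\tau\le5$. We show that, for any number of terminals, every non-trivial facet arises from a vertex of the subtour polytope on the terminals by replacing edges with paths. We prove that the number of irreducible inequalities is $\tau^\tau2^{\pm\bigO(\tau)}$. The optimal bound on the right-hand sides is attained by the cut dominant of $K_\tau$ and lies between $2^{\tau/2}/(4\tau)$ and $12^{\tau/4}$. For six terminals we determine all irreducible inequalities; there are $400$ of them. Finally, all irreducible inequalities with $\tau$ terminals are valid for the cut dominant if and only if $\tau\le7$.
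\end{abstract}

\maketitle

\section{Introduction}

A \emph{Steiner graph} $(G,T)$ consists of a connected simple graph $G$ and a set $T\subseteq V(G)$ of $\tau\ge2$ \emph{terminals}. For $S\subseteq V(G)$ let $\delta(S)$ be the set of edges with exactly one end in $S$. It is a \emph{$T$-Steiner cut} if there are terminals both inside and outside of $S$. The \emph{Steiner cut dominant} $\cutd(G,T)$ is the sum of the convex hull of the incidence vectors of these cuts and the nonnegative orthant. For $T=V(G)$ it is the \emph{cut dominant} $\cutd(G)$. By blocking duality (see \cite[Sect.~9.2]{Sch}), the facets of $\cutd(G,T)$ other than those given by nonnegativity constraints are defined by the inequalities $cx\ge2$, where $c$ is a vertex of
\[
 \B(G,T)=\{c\in\R_{\ge0}^{E(G)}: c(\delta(S))\ge2\text{ for all $T$-Steiner cuts }\delta(S)\}.
\]
We write $\gamma(c)$ for the right-hand side of this inequality in \emph{minimum integer form}, that is, after scaling its coefficients to coprime integers. None of these coefficients exceeds $\gamma(c)$. A vertex $c$ without zero entries is called \emph{facet weights}, and $(G,T)$ is \emph{facet inducing} if it has such a vertex. A facet inducing Steiner graph is \emph{irreducible} if it has neither a cut node nor a non-terminal node of degree two.

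Conforti and Kaibel~\cite{CK} showed that all facet weights are obtained from those of irreducible Steiner graphs by subdividing edges and gluing at nodes. Their first main result says that the following numbers are finite:
\begin{itemize}
\item $f(\tau)$, the number of irreducible facet inducing Steiner graphs with $\tau$ terminals, up to isomorphism;
\item $f^\star(\tau)$, the number of such graphs together with facet weights, up to isomorphism;
\item $g(\tau)$, the largest value of $\gamma(c)$ over all Steiner graphs with $\tau$ terminals.
\end{itemize}
They give no explicit estimates, and their proof bounds $g(\tau)$ by the least common multiple of all right-hand sides in the finite list. Their second main result is that an edge and three cycles are the only irreducible examples with $\tau\le5$. They leave open the list for $\tau=6$. They also ask whether the facets can always be constructed from those of $\cutd(K_\tau)$ by suitable operations, and whether irreducible inequalities are always valid for $\cutd(G)$.

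We approach these problems through the \emph{subtour polytope}
\[
 \SEP(T)=\{y\in\B(K_T,T): y(\delta(t))=2\text{ for all }t\in T\},
\]
where $K_T$ is the complete graph on $T$. It is a face of $\B(K_T,T)$, so its vertices define facets of $\cutd(K_T)$. These vertices have been enumerated for $\tau\le10$ by Benoit and Boyd~\cite{BB} and for $\tau\le16$ by Cook, Hougardy, and Petrich~\cite{CHP}. Boyd and Pulleyblank~\cite{BP} showed that their denominators are unbounded. The largest denominators that we know of in the literature are those of Pritchard~\cite{Pri}, who obtained the Fibonacci number $F_{\tau/2}$, of order $(1.272\ldots)^\tau$, for even $\tau$. In the other direction, Hadamard's inequality applied directly to a basis of cuts gives only $\tau^{\bigO(\tau)}$. The graphs whose cut dominants need no right-hand side above two were characterized by Conforti, Fiorini, and Pashkovich~\cite{CFP}.

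Our results are the following.

\begin{description}
\item[Main Result I] For every Steiner graph, $\cutd(G,T)$ is described by $x\ge0$ and the inequalities $\sum_{st}y_{st}\,x(P_{st})\ge2$, where $y$ is a vertex of $\SEP(T)$ and each $P_{st}$ is an $s$-$t$-path in $G$ (Theorem~\ref{thm:routing}). All non-trivial facets can be constructed from those of $\cutd(K_\tau)$ by a single operation (Corollary~\ref{cor:pinch}).
\item[Main Result II] The value $g(\tau)$ is attained by a vertex of the subtour polytope on $\tau$ nodes, and
\[
 \frac{2^{\tau/2}}{4\tau}\le g(\tau)<12^{\tau/4},\qquad
 \tau^\tau2^{-\bigO(\tau)}\le f(\tau)\le f^\star(\tau)\le\tau^\tau2^{\bigO(\tau)}
\]
(Theorems~\ref{thm:g} and~\ref{thm:f}). Every Steiner cut dominant of a graph with $m$ edges has at most $2^{\bigO(m)}$ facets (Theorem~\ref{thm:m}).
\item[Main Result III] The irreducible facet inducing Steiner graphs with six terminals are the cycle and $399$ explicitly described weighted graphs derived from the prism (Theorem~\ref{thm:six}). Irreducible inequalities are valid for $\cutd(G)$ if $\tau\le7$, and this fails for every $\tau\ge8$ (Theorem~\ref{thm:up}).
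\end{description}

The first result is a short deduction from the \emph{parsimonious property} of Goemans and Bertsimas~\cite{GB}, which relates the optimal values of the two linear programs involved. Most of the work lies in the other two. The third relies on the known vertices of the subtour polytope for $\tau\le7$. We do not determine the base of the exponential growth of $g$; our bounds place it between $1.414$ and $1.862$.

Section~\ref{sec:basics} collects basic facts, and Section~\ref{sec:routing} proves the first main result. The functions $g$ and $f$ are treated in Sections~\ref{sec:g} and~\ref{sec:f}. Sections~\ref{sec:six} and~\ref{sec:up} contain the third main result, and Section~\ref{sec:conclusion} states what remains open.

\section{Facet weights and laminar families}
\label{sec:basics}

We identify edge sets with their incidence vectors, and nonnegative vectors with their weighted support graphs. Every vertex of $\B(G,T)$ provides facet weights for its support graph. A \emph{root} of $c\in\B(G,T)$ is a $T$-Steiner cut of weight two. A positive vector $c\in\B(G,T)$ is a vertex if and only if its roots span $\R^{E(G)}$. In that case every edge lies in a root.

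We use the following results from \cite[Sect.~3--6]{CK}. Two sets \emph{overlap} if they are neither disjoint nor comparable, and a family without overlapping members is \emph{laminar}.

\begin{proposition}[Conforti and Kaibel]\label{prop:CK}
Let $c$ be facet weights for $(G,T)$.
\begin{enumerate}
\item If $\delta(S)$ and $\delta(L)$ are roots, then at least one of the pairs $\delta(S\cap L)$, $\delta(S\cup L)$ and $\delta(S\setminus L)$, $\delta(L\setminus S)$ consists of $T$-Steiner cuts. Each such pair consists of roots and has the sum $\delta(S)+\delta(L)$.
\item If $S$ overlaps a member $L$ of a laminar family, then each of $S\cap L$, $S\cup L$, $S\setminus L$, $L\setminus S$ overlaps fewer members than $S$ does.
\item Subdividing an edge by a non-terminal node, with both parts keeping the weight of the edge, yields facet weights.
\item If $(G,T)$ is irreducible and $\tau\ge3$, then $|V(G)|\le3\tau-6$ and $|E(G)|\le|V(G)|+\tau-3$.
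\end{enumerate}
\end{proposition}

Fix a terminal $r$. We call $S\subseteq V(G)\setminus\{r\}$ \emph{tight} if $\delta(S)$ is a root. The standard uncrossing argument, used in~\cite{CK} to find laminar root bases, gives the next statement.

\begin{lemma}\label{lem:span}
For facet weights $c$ and every inclusionwise maximal laminar family $\mathcal L$ of tight sets, the cuts $\delta(S)$, $S\in\mathcal L$, span $\R^{E(G)}$.
\end{lemma}

\begin{proof}
Otherwise, among the tight sets whose cuts lie outside the span, choose $S$ overlapping the fewest members of $\mathcal L$. By maximality, $S$ overlaps some $L\in\mathcal L$. By Parts~(1) and~(2) of Proposition~\ref{prop:CK}, $\delta(S)+\delta(L)$ is the sum of two cuts in the span, a contradiction.
\end{proof}

\begin{remark}\label{rem:pad}
Subdividing an edge of weight one in a vertex of the subtour polytope yields a vertex of the subtour polytope with one more node. This follows from Part~(3) of Proposition~\ref{prop:CK}, since the only additional constraint is the one for the star of the new node, which has weight two.
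\end{remark}

All our examples come from the following faces of $\SEP(T)$. Their laminar families, consisting of pairs and initial segments, are of the kind used by Pritchard~\cite{Pri}. For disjoint node sets, $\delta(U,W)$ denotes the set of edges between $U$ and $W$.

\begin{lemma}\label{lem:chain}
Let $C_1,\dots,C_k$ be a partition of $T\setminus\{r\}$ into sets of size one or two. The nonnegative solutions of
\begin{equation}\label{eq:chain}
\begin{aligned}
 y(\delta(t))&=2 &&\text{for }t\in T\setminus\{r\},\\
 y_{uv}&=1 &&\text{whenever }C_i=\{u,v\},\\
 y(\delta(C_i,C_1\cup\dots\cup C_{i-1}))&=1 &&\text{for }2\le i\le k
\end{aligned}
\end{equation}
form a face of $\SEP(T)$. Hence a nonnegative solution is a vertex if it is the only solution that vanishes outside its support.
\end{lemma}

\begin{proof}
Let $y\ge0$ be a solution. Take the edges inside the pairs $C_i$ and, for each $i\ge2$, one random edge from $\delta(C_i,C_1\cup\dots\cup C_{i-1})$, where $e$ is chosen with probability $y_e$. The result is always a spanning tree on $T\setminus\{r\}$. Thus the edges inside a nonempty set $U\subseteq T\setminus\{r\}$ have weight at most $|U|-1$, with equality for $U=T\setminus\{r\}$. By the degree equations, $y(\delta(U))\ge2$ and $y(\delta(r))=2$. So $y\in\SEP(T)$. Within $\SEP(T)$, the system says precisely that all sets $C_i$ and $C_1\cup\dots\cup C_i$ have cuts of weight two.
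\end{proof}

\section{Routings}
\label{sec:routing}

\begin{definition}
A \emph{routing} of $y\in\SEP(T)$ in $(G,T)$ is a vector $\sum_{st}y_{st}P_{st}\in\R^{E(G)}$, where the sum is over the support of $y$ and $P_{st}$ is an $s$-$t$-path in $G$.
\end{definition}

\begin{remark}\label{rem:walks}
Every routing lies in $\B(G,T)$. The same is true if each $y_{st}$ is distributed over several $s$-$t$-walks, with edges counted with multiplicity. Indeed, the resulting weight of $\delta(S)$ is at least $y(\delta(S\cap T))$.
\end{remark}

We need the following case of the parsimonious property.

\begin{theorem}[Goemans and Bertsimas~\cite{GB}]\label{thm:GB}
Let $T\subseteq V$ with $|T|\ge2$, and let $d$ be nonnegative edge lengths on $K_V$ that satisfy the triangle inequality. Then the minimum of $dc$ over $\B(K_V,T)$ is attained by a vector with $c(\delta(v))=2$ for $v\in T$ and $c(\delta(v))=0$ for $v\notin T$, that is, by a point of $\SEP(T)$.
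\end{theorem}

\begin{theorem}\label{thm:routing}
Every vertex of $\B(G,T)$ is a routing of a vertex of $\SEP(T)$. Consequently,
\[
 \cutd(G,T)=\{x\ge0: cx\ge2\text{ for all routings $c$ of vertices of }\SEP(T)\}.
\]
\end{theorem}

\begin{proof}
Let $c$ be a vertex. Choose $\ell\in\R^{E(G)}$ such that $c$ is the unique minimizer of $\ell$ over $\B(G,T)$. All entries of $\ell$ are positive, since the recession cone is the nonnegative orthant. Let $d$ be the shortest path metric of $\ell$ on $V(G)$. Then $dc\le\ell c$, and by Theorem~\ref{thm:GB} some vertex $y$ of $\SEP(T)$ satisfies $dy\le dc$. Routing $y$ along shortest paths gives $c'\in\B(G,T)$ with $\ell c'=dy\le\ell c$. Hence $c'=c$. The description follows with Remark~\ref{rem:walks}.
\end{proof}

The passage from $K_T$ to $G$ can be made one node at a time. To \emph{pinch} a set $F$ of edges of a weighted Steiner graph means to add a non-terminal node $z$ and to replace each edge $pq\in F$ by the path $p,z,q$ with the same weight, adding up the weights of parallel edges. This is the usual inverse of splitting off a node.

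\begin{corollary}\label{cor:pinch}
All facet weights for $(G,T)$ arise from a vertex of $\B(K_T,T)$ by a sequence of pinchings in which all intermediate vectors are facet weights.
\end{corollary}

\begin{proof}
Let $c$ be facet weights, let $\ell$ be as above, and let $z$ be a non-terminal node. Form $G'$ by deleting $z$ and making its neighbors pairwise adjacent. Each edge $pq$ of $G'$ corresponds to the edge $pq$ or to the path $p,z,q$ in $G$. If both exist, choose the shorter one, and let $\ell'(pq)$ be the length of the chosen one. Bypassing $z$ in a routing that represents $c$ gives a point of $\B(G',T)$ whose $\ell'$-value is at most $\ell c$. So some vertex $c'$ of $\B(G',T)$ has $\ell'c'\le\ell c$. Pinch those edges in its support for which the path was chosen. The result lies in $\B(G,T)$ and has $\ell$-value at most $\ell c$, so it equals $c$. Now use induction on the number of non-terminal nodes.
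\end{proof}

\section{Right-hand sides}
\label{sec:g}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:g}
For every $\tau\ge2$, the number $g(\tau)$ is the maximum of $\gamma(y)$ over the vertices $y$ of the subtour polytope on $\tau$ nodes, and
\[
 \frac{2^{\tau/2}}{4\tau}\le g(\tau)<12^{\tau/4}.
\]
\end{theorem}

If $c$ is a routing of $y$, then $\frac12\gamma(y)c$ is integral, so $\gamma(c)$ divides $\gamma(y)$. Thus the first statement follows from Theorem~\ref{thm:routing}. We have $g(2)=1$, and the lower bound is less than one for $\tau\le10$. It therefore remains to prove the next two propositions.

\begin{proposition}\label{prop:upper}
For $\tau\ge3$ and every vertex $y$ of $\SEP(T)$ there is a positive integer $D\le12^{(\tau-2)/4}$ such that $Dy$ is integral. In particular, $\gamma(y)\le2D<12^{\tau/4}$.
\end{proposition}

\begin{proof}
We work in the support graph of $y$. Let $\mathcal L$ be a maximal laminar family of tight sets. It contains $T\setminus\{r\}$ and all its singletons. Each $S\in\mathcal L$ with $|S|\ge2$ is partitioned by its \emph{children}, the maximal members properly contained in it. Let $E_S$ be the set of edges joining different children of $S$. Then $y(E_S)$ is the number of children minus one. The sets $E_S$ and the set $\delta(r)$ partition the edges into \emph{classes} of positive integral weight. The degree equations and the equations prescribing the weights of the classes imply $y(\delta(S))=2$ for all $S\in\mathcal L$. By Lemma~\ref{lem:span} they determine $y$.

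In each class $C$ choose an edge $e_C$, and eliminate its variable by the equation of $C$. The degree equations become an integral system $Mz=b$ with a unique solution. The columns of $M$ are the vectors $p_e-p_{e_C}$ with $e\in C\setminus\{e_C\}$, where $p_e\in\{0,1\}^T$ marks the two ends of $e$. They are linearly independent, vanish at $r$, and have coordinate sum zero. Hence
\begin{equation}\label{eq:columns}
 \sum_C(|C|-1)\le\tau-2 .
\end{equation}
Let $D$ be the absolute value of a nonzero maximal minor of $M$ (with $D=1$ if $M$ has no columns). By Cramer's rule, $Dy$ is integral. If $M_C$ consists of the columns belonging to $C$, then the Cauchy--Binet formula and Fischer's inequality give
\[
 D^2\le\det(M^\top M)\le\prod_C\det(M_C^\top M_C).
\]

Consider a class with $k\ge2$ edges. Let $P$ have the columns $p_e$, $e\in C$, and let the columns of $U$ be an orthonormal basis of the vectors in $\R^k$ with coordinate sum zero. The $k-1$ differences between one unit vector of $\R^k$ and the others have Gram determinant $k$. Therefore $\det(M_C^\top M_C)=k\det(U^\top P^\top PU)$. The trace of $U^\top P^\top PU$ is $\frac1k\sum\|p_e-p_{e'}\|^2$, summed over the unordered pairs in $C$. Each summand is $4$ if $e$ and $e'$ are disjoint and $2$ otherwise. Call $C$ \emph{wide} if it contains two disjoint edges. The inequality of arithmetic and geometric means, applied to the eigenvalues, yields
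\[
 \det(M_C^\top M_C)\le
 \begin{cases}k\,2^{k-1}&\text{if $C$ is wide,}\\ k\le2^{k-1}&\text{otherwise.}\end{cases}
\]
By~\eqref{eq:columns} we obtain $D^2\le2^{\tau-2}\prod_{C\text{ wide}}|C|$.

We claim that at most $|S|/2-1$ wide classes lie inside any $S\in\mathcal L$ with $|S|\ge2$. Let $S$ have $a$ children that are not singletons and $a'$ children that are. Then $a+a'/2\ge1$. If $E_S$ is wide, then $a\ge2$, or $a=1$ and $a'\ge2$, or $a'\ge4$, so that $a+a'/2\ge2$. By induction the children contain at most $|S|/2-(a+a'/2)$ wide classes, and the claim follows.

Since $\delta(r)$ is not wide, there are at most $(\tau-2)/2$ wide classes in total. Concavity gives $\ln k\le(\ln3-\frac23)+\frac{k-1}3$. Together with~\eqref{eq:columns} this shows $\prod_{C\text{ wide}}|C|\le3^{(\tau-2)/2}$. Thus $D^2\le12^{(\tau-2)/2}$.
\end{proof}

Where Pritchard's vertices encode the Fibonacci recurrence, those below encode a recurrence with $L$ terms, whose growth rate tends to two.

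\begin{proposition}\label{prop:lower}
For every $\tau\ge11$ the subtour polytope on $\tau$ nodes has a vertex $y$ with $\gamma(y)\ge2^{\tau/2}/(4\tau)$.
\end{proposition}

\begin{proof}
Let $L=\lceil\log_2\tau\rceil\ge4$, $m=\lfloor(\tau-1)/2\rfloor-L\ge1$, and $k=m+L-1$. Define
\[
 d_i=0\ \ (i>m),\qquad d_m=1,\qquad d_i=d_{i+1}+\dots+d_{i+L}\ \ (1\le i<m),
\]
and put $s_i=d_1+\dots+d_i$, $s_0=0$, and $N=s_1+\dots+s_L$. Then
\begin{equation}\label{eq:s}
 s_{i+L}=s_i+d_i\qquad(1\le i<m).
\end{equation}
Summing these equations gives $Ls_m-N=s_m-1$. Hence $N=(L-1)s_m+1$, which exceeds every $s_i$.

Take the $2k+3\in\{\tau-1,\tau\}$ nodes $u_0,v_0,\dots,u_k,v_k,r$. Write $w_i=v_{i+L}$ for $1\le i<m$ and $w_i=r$ for $m\le i\le k$. The nonzero entries of $Ny$ are given by the following table.
\[
\begin{array}{c|c|c}
 \text{edge}&\text{range}&Ny\\\hline
 u_iv_i&0\le i\le k&N\\
 u_0v_i&1\le i\le L&s_i\\
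 v_{i-1}u_i&1\le i\le k&N-s_i\\
 u_iw_i&1\le i\le k&s_i\\
 v_{i-1}w_i&1\le i\le m&d_i\\
 v_kr&&N-s_k
\end{array}
\]
We apply Lemma~\ref{lem:chain} to the pairs $\{u_0,v_0\},\dots,\{u_k,v_k\}$. For $j\ge1$, the edges from $v_j$ to earlier pairs have weight $s_j/N$, by~\eqref{eq:s} if $j>L$. The only such edge at $u_j$ has weight $1-s_j/N$. The degree equation holds at $u_0$ by the definition of $N$, at $v_{i-1}$ for $1\le i\le k$ because $s_{i-1}+d_i=s_i$, and plainly at the other nodes $u_i$ and at $v_k$. So $y$ satisfies~\eqref{eq:chain}.

Let $y'$ be a solution of~\eqref{eq:chain} that vanishes outside the support of $y$. Let $\sigma_j$ be the $y'$-weight of the edges from $v_j$ to earlier pairs, with $\sigma_0=0$, and put $\varepsilon_j=\sigma_j-\sigma_{j-1}$. The equation between the $j$-th pair and the earlier ones gives $y'(v_{j-1}u_j)=1-\sigma_j$. The degree equation at $u_j$ then gives $y'(u_jw_j)=\sigma_j$. The one at $v_{j-1}$ gives $y'(v_{j-1}w_j)=\varepsilon_j$ for $j\le m$, and $\varepsilon_j=0$ for $m<j\le k$. For $1\le i<m$ we conclude $\sigma_{i+L}=\sigma_i+\varepsilon_i$, that is, $\varepsilon_i=\varepsilon_{i+1}+\dots+\varepsilon_{i+L}$. Hence $\varepsilon_i=\varepsilon_md_i$ for all $i$, and the degree equation at $u_0$ forces $\varepsilon_m=1/N$. Thus $y'=y$, and $y$ is a vertex. Since $d_m=1$, we have $\gamma(y)=2N$.

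For $1\le j<m$, the number $d_{m-j}$ counts the compositions of $j$ into parts of size at most $L$. The $2^{j-1}$ compositions of $j$ correspond to the subsets of $j-1$ possible break points, and a larger part requires $L$ consecutive unused break points. This happens for a fraction of at most $j2^{-L}\le\frac12$ of the compositions. Hence $d_{m-j}\ge2^{j-2}$ and $s_m\ge2^{m-2}$. It follows that
\[
 \gamma(y)>2(L-1)2^{m-2}\ge2^m\ge2^{\tau/2-1-L}\ge\frac{2^{\tau/2}}{4\tau}.
\]
If $\tau$ is even, we add one node by Remark~\ref{rem:pad}.
\end{proof}

\section{The number of irreducible Steiner graphs}
\label{sec:f}

\begin{theorem}\label{thm:f}
We have $\tau^\tau2^{-\bigO(\tau)}\le f(\tau)\le f^\star(\tau)\le\tau^\tau2^{\bigO(\tau)}$.
\end{theorem}

The upper bound on $f$ alone follows from the size bounds of Conforti and Kaibel. By Part~(4) of Proposition~\ref{prop:CK}, an irreducible Steiner graph consists of a tree with at most $3\tau$ nodes, a choice of terminals, and at most $\tau$ further edges. Up to isomorphism there are $2^{\bigO(\tau)}$ trees with terminals. For each of them there are at most $\sum_{j\le\tau}\binom{9\tau^2}{j}\le\tau^\tau2^{\bigO(\tau)}$ choices of the further edges.

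One graph may carry several facet weights, however. The upper bound on $f^\star$ is a consequence of the next result.

\begin{theorem}\label{thm:m}
If $G$ has $m$ edges, then $\cutd(G,T)$ has at most $2^{\bigO(m)}$ facets.
\end{theorem}

\begin{proof}
There are at most $2^m$ supports. So it suffices to show that, given $(G,T)$, any facet weights $c$ can be encoded by $\bigO(m)$ bits. Note that $\tau\le|V(G)|\le m+1$.

The \emph{trace} of a tight set $S$ is $S\cap T$. Let $\mathcal A$ be a maximal laminar family of traces; it has at most $2\tau$ members. By Part~(1) of Proposition~\ref{prop:CK}, there is a unique smallest tight set $S_A$ with trace $A$. For $A\subseteq A'$ the set $S_A\cap S_{A'}$ is tight with trace $A$, so $S_A\subseteq S_{A'}$. For disjoint $A$ and $A'$ the set $S_A\setminus S_{A'}$ is tight with trace $A$, so $S_A\cap S_{A'}=\varnothing$. Thus the sets $S_A$, $A\in\mathcal A$, form a laminar family. We encode $\mathcal A$, then the sets $S_A$, and finally $c$.

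\medskip\noindent\emph{Step 1: the family $\mathcal A$.}
By Theorem~\ref{thm:routing} we can write $c=\sum_ey_eP_e$ with $y\in\SEP(T)$. For $A\in\mathcal A$ we have
\[
 2=c(\delta(S_A))=\sum_ey_e|P_e\cap\delta(S_A)|\ge y(\delta(A))\ge2 .
\]
Hence $y(\delta(A))=2$, and every path $P_e$ with both ends in $A$ stays inside $S_A$. The $y$-weight inside a nonempty set $U\subseteq T\setminus\{r\}$ is at most $|U|-1$, with equality for $U=T\setminus\{r\}$ and for $U\in\mathcal A$. By Edmonds' description of the spanning tree polytope~\cite{Edm}, the restriction of $y$ to $T\setminus\{r\}$ is a convex combination of spanning trees, each of which induces a tree on every $A\in\mathcal A$.

Draw one of these trees at random according to its coefficient, and let $Q$ be the union of $T\setminus\{r\}$ and the paths $P_e$ belonging to its edges. This is a connected subgraph of $G$. Each edge of $G$ lies in $Q$ with probability at most its $c$-weight. So we can fix $Q$ such that
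\[
 \sum_{A\in\mathcal A}|E(Q)\cap\delta(S_A)|\le2|\mathcal A|\le4\tau .
\]
In the subgraph of $Q$ induced by its nodes in $S_A$, the set $A$ lies in one component, whose node set we call $Q_A$. The sets $Q_A$ form a laminar family, and $Q_A\cap T=A$.

For every ordered pair $(u,v)$ of neighbors in $Q$, let $h(u,v)$ be the number of sets $Q_A$ that contain $u$ but not $v$. These at most $2m$ numbers have sum at most $4\tau$. We record $Q$, these numbers, and the number of sets $Q_A$ containing one fixed terminal other than $r$. This takes $\bigO(m)$ bits. As $Q$ is connected, the record tells us, for each node and each edge of $Q$, how many of the sets contain it. The nodes and edges contained in at least $j$ sets form a subgraph whose components are exactly the sets $Q_A$ on the $j$-th level from the top. So the record determines $\mathcal A$.

\medskip\noindent\emph{Step 2: the sets $S_A$.}
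For $A\in\mathcal A$, remove from $S_A$ all sets $S_{A'}$ with $A'\in\mathcal A$ and $A'\subsetneq A$. We call the components of the subgraph of $G$ induced by the remaining nodes the \emph{pieces with label $A$}. All pieces, without their labels, are determined by their union and the edges inside them, which takes $\bigO(m)$ bits. It remains to recover the labels. If a piece contains a terminal, its label is the smallest member of $\mathcal A$ containing that terminal.

Let $Z$ be a piece with label $A$ and without terminals. Put $\alpha=c(\delta(Z,S_A\setminus Z))$ and $\beta=c(\delta(Z,V(G)\setminus S_A))$. The Steiner cut $\delta(S_A\setminus Z)$ has weight $2+\alpha-\beta$, so the minimality of $S_A$ gives $\alpha>\beta$. Every edge from $Z$ to $S_A\setminus Z$ ends in a set $S_{A'}$, where $A'$ is a child of $A$ in $\mathcal A$. If all of them ended in the same set $S_{A'}$, the Steiner cut $\delta(S_{A'}\cup Z)$ would have weight $2-\alpha+\beta<2$. Hence two of these edges lead into the sets of two different children. Their other ends lie in pieces whose labels are proper subsets of $A$, and $A$ is the smallest member of $\mathcal A$ containing both labels.

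We mark these two edges at their ends in $Z$. For all pieces together this takes $2m$ bits. The labels can now be recovered recursively, and with them the sets $S_A$.

\medskip\noindent\emph{Step 3: the weights.}
Extend the family of the sets $S_A$ to a maximal laminar family $\mathcal L$ of tight sets. By the maximality of $\mathcal A$, all members of $\mathcal L$ have their traces in $\mathcal A$. Those with trace $A$ form a chain starting with $S_A$. Let $S\subsetneq S'$ be consecutive in such a chain, and put $W=S'\setminus S$.

Every $R\in\mathcal L$ that meets $W$ contains $S'$. Otherwise $R\subsetneq S'$, so $R$ shares a terminal with $S$, and then $S\subsetneq R\subsetneq S'$, which is impossible. It follows that the sets $W$ belonging to different consecutive pairs are disjoint. By Lemma~\ref{lem:span} it also follows that no edge has both ends in $W$. Therefore
\[
 \delta(S')-\delta(S)=\sum_{w\in W}a_w,\qquad\text{where }a_w=\delta(S\cup\{w\})-\delta(S).
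\]
We have $ca_w\ge0$ for each $w\in W$, and these numbers sum to zero. So $ca_w=0$. The vector $a_w$ has entries $\pm1$ on $\delta(w)$ and is zero elsewhere. There is at most one such vector for each node, so all of them can be recorded with $\bigO(m)$ bits.

The equations $ca_w=0$ and $c(\delta(S_A))=2$ imply $c(\delta(S))=2$ for all $S\in\mathcal L$. By Lemma~\ref{lem:span} they determine $c$.
\end{proof}

The support graph of a point of $\SEP(T)$ has no cut node, since the star of such a node would have weight at least four. Thus the vertices of $\SEP(T)$ are irreducible, and the following proposition completes the proof of Theorem~\ref{thm:f}. Vertices with entries $1/q$ on $2q+4$ nodes go back to Boyd and Pulleyblank~\cite{BP}. We link blocks of this size by the northwest corner rule for transportation problems.

\begin{proposition}\label{prop:many}
The subtour polytope on $\tau$ nodes has $\tau^\tau2^{-\bigO(\tau)}$ vertices whose support graphs are pairwise non-isomorphic and have at most $2^{\bigO(\tau)}$ automorphisms each.
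\end{proposition}

\begin{proof}
A \emph{block of size $q\ge3$} is a path $u_0,v_0,u_1,v_1,\dots,u_q,v_q$ with weight one on the edges $u_iv_i$ and weight $1-1/q$ on the edges $v_{i-1}u_i$. Its \emph{inputs} are $v_0,\dots,v_q$ with demand $1/q$ each, and $u_0$ with demand $1-1/q$. Its \emph{outputs} are $u_0,\dots,u_q$ with supply $1/q$ each, and $v_q$ with supply $1-1/q$. The demands sum to two, and so do the supplies.

Take a node $s$, blocks of sizes $q_1,\dots,q_h$, and a node $r$. Join $s$ to the inputs of the first block and $r$ to the outputs of the last block, with the demands and supplies as weights. Two consecutive blocks of sizes $q$ and $q'$ are linked as follows. Divide $[0,2]$ into intervals whose lengths are the supplies of the first of them. Start with $u_1,\dots,u_q$ in an arbitrary order, and continue with $v_q$ and $u_0$. Divide $[0,2]$ also according to the demands of the second block. Start with its nodes $v_1,\dots,v_{q'}$ in an arbitrary order, and continue with its nodes $u_0$ and $v_0$. The weight between an output and an input is the length of the intersection of their intervals. The edges of positive weight in such a link form a forest, because, read from left to right, each of them has an end that occurs in no later one.

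The resulting vector $y$ satisfies~\eqref{eq:chain} for the sequence consisting of $\{s\}$ and the pairs $\{u_i,v_i\}$, block by block. Let $y'$ be a solution that vanishes outside the support of $y$. In a block of size $q$, let $\sigma_i$ be the weight of the edges from $v_i$ to the preceding block, or to $s$. By~\eqref{eq:chain}, the corresponding weight at $u_0$ is $1-\sigma_0$, and $y'(v_{i-1}u_i)=1-\sigma_i$. The degree equation at $v_{i-1}$ gives $\sigma_i=\sigma_{i-1}$. The total weight entering the block is therefore $1+q\sigma_0$. It equals two, since the entering edges form the cut of an initial segment of the sequence. Hence $\sigma_i=1/q$ for all $i$. So $y'$ agrees with $y$ inside the blocks and has the same demands and supplies. These determine the weights on each forest. Thus $y'=y$, and $y$ is a vertex.

We now choose the sizes, for large $\tau$. Start from an odd number $p_0$. As long as $p_i>3$, let $p_{i+1}$ be the odd one of the two numbers $(p_i\pm1)/2$. The sequence ends with some $p_l=3$. Consecutive terms are coprime and differ by a factor of at most three, and $|p_i-2^{-i}p_0|\le1$. Let
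\[
 (q_1,\dots,q_h)=(p_l,\dots,p_1,p_0,p_1,\dots,p_l).
\]
The number of nodes is $6p_0+\bigO(\log p_0)$, so we can choose $p_0$ such that it lies between $\tau-\bigO(\log\tau)$ and $\tau$. We add the missing nodes on one fixed edge $u_0v_0$ by Remark~\ref{rem:pad}. Since $p_i=\Theta(2^{-i}\tau)$ and $\sum_jq_j=\tau/2-\bigO(\log\tau)$, we have
\begin{equation}\label{eq:entropy}
 \sum_jq_j\log q_j=\frac\tau2\log\tau-\bigO(\tau).
\end{equation}

In a link between sizes $q$ and $q'$, the intervals in $[0,1]$ define a graph on $q+q'$ nodes with degrees at most four. It is connected because $q$ and $q'$ are coprime, so it has $2^{\bigO(q+q')}$ automorphisms. The choices of the two orders thus give $q!\,q'!\,2^{-\bigO(q+q')}$ different edge sets. By~\eqref{eq:entropy} we obtain $2^{-\bigO(\tau)}\prod_j(q_j!)^2\ge\tau^\tau2^{-\bigO(\tau)}$ different support graphs on the same node set.

All these graphs have $\bigO(\tau)$ edges and contain the same Hamiltonian path, which runs from $s$ through the blocks to $r$. An isomorphism from one of them to any of them is determined by the preimage of this directed path, for which there are $2^{\bigO(\tau)}$ possibilities. This bounds both the number of automorphisms and the number of our graphs in one isomorphism class.
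\end{proof}

\begin{corollary}
The number of vertices of the subtour polytope on $n$ nodes and the number of facets of $\cutd(K_n)$ are both $n^{2n}2^{\pm\bigO(n)}$.
\end{corollary}

\begin{proof}
For the lower bound, permute the nodes in Proposition~\ref{prop:many}. For the upper bound, a laminar family of nonempty subsets of $n-1$ nodes has at most $2n-3$ members. By Lemma~\ref{lem:span}, each support therefore has at most $2n-3$ edges. There are at most $n^{2n}2^{\bigO(n)}$ such supports, and Theorem~\ref{thm:m} applies to each.
\end{proof}

\section{Six terminals}
\label{sec:six}

The \emph{prism} consists of two triangles $a_1a_2a_3$ and $b_1b_2b_3$ with edges of weight $\frac12$, and of the edges $a_ib_i$ of weight one. We use the following known facts (see~\cite{BB} and~\cite[Sect.~3]{CHP}).

\begin{proposition}\label{prop:small}
For $\tau=6$ the vertices of $\SEP(T)$ are the Hamiltonian cycles and the prisms. For $\tau\le7$ all vertices of $\SEP(T)$ are half-integral.
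\end{proposition}

To \emph{fork} two edges $tu$ and $tw$ at a terminal $t$ means to pinch $\{tu,tw\}$. Forking and pinching a triangle are inverse to the $\mathrm Y\nabla$-reductions of~\cite[Sect.~8]{CK}, which are shown there to preserve facets. We need the opposite direction.

\begin{lemma}\label{lem:fork}
Let $c$ be facet weights for $(G,T)$ such that $\delta(t)$ is a root for every $t\in T$. Pinching a triangle, or forking two edges at a terminal, yields facet weights with the same property.
\end{lemma}

\begin{proof}
Let $z$ be the new node and $G'$ the new graph. The operation is a linear map $\varphi:\R^{E(G)}\to\R^{E(G')}$, and $\varphi(c)\in\B(G',T)$ because edges are replaced by paths. For $S\subseteq V(G)$ let $S^+=S\cup\{z\}$ if $S$ contains at least two of the three neighbors of $z$, and $S^+=S$ otherwise. Then $\varphi(b)(\delta(S^+))=b(\delta(S))$ for every vector $b$. In particular, the stars of the terminals remain roots.

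Let $b'$ be a vector that gives weight two to all roots of $\varphi(c)$. We claim that $b'=\varphi(b)$ for some $b$. For a triangle, $\varphi$ is bijective. For a fork of $tu$ and $tw$, both $\delta(t)$ and $\delta(\{t,z\})$ are roots of $\varphi(c)$. Hence $b'(tz)=b'(zu)+b'(zw)$, and this equation describes the image of $\varphi$. Now $b$ gives weight two to all roots of $c$. So $b=c$, and $\varphi(c)$ is a vertex.
\end{proof}

\begin{definition}
A \emph{pinched prism} is obtained from the prism by treating each of its two triangles in one of the following ways. Either the triangle is pinched, or at each of its three terminals we do nothing or fork one of the three pairs of incident edges.
\end{definition}

\begin{theorem}\label{thm:six}
The irreducible facet inducing weighted Steiner graphs with six terminals are the cycle on the six terminals with unit weights and the pinched prisms. In particular, $f^\star(6)=400$.
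\end{theorem}

\begin{proof}
The cycle is facet inducing, and so are the pinched prisms, by Lemma~\ref{lem:fork}. A pinched prism is a subdivision of the prism, of $K_4$, or of three parallel edges, and its non-terminal nodes have degree three. So it is irreducible.

Conversely, let $c$ be facet weights for an irreducible $(G,T)$ with $\tau=6$. By Theorem~\ref{thm:routing} and Proposition~\ref{prop:small}, one of the following cases applies.

\medskip\noindent\emph{Case 1: $c$ is a routing of a Hamiltonian cycle.}
Then $c$ is integral. Every edge lies in a root, and every root has at least two edges because $G$ is two-connected. Hence all weights are one and all roots have two edges. As $c$ comes from a closed walk, all degrees are even, and the non-terminal nodes have degree at least four. With $\rho=|E(G)|-|V(G)|+1$ we get
\[
 2(\rho-1)=\sum_v(\deg v-2)\ge2(|V(G)|-6),\qquad\text{so}\quad|E(G)|\le2\rho+4 .
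\]

Suppose that $\rho\ge2$. Call two edges equivalent if they lie on the same cycles. The two edges of a root are equivalent. Since the roots span $\R^{E(G)}$, every equivalence class has at least three edges. The $\rho$ edges outside a spanning tree are pairwise inequivalent. If they represented all classes, the fundamental cycles would be edge-disjoint, and hence would be the only cycles of $G$. This is impossible in a two-connected graph with $\rho\ge2$. So $|E(G)|\ge3(\rho+1)>2\rho+4$, a contradiction. Thus $G$ is a cycle, and by irreducibility all its nodes are terminals.

\medskip\noindent\emph{Case 2: $c$ is a routing of the prism along paths $P_e$, but not a routing of a Hamiltonian cycle.}
First, if two of the paths both contain nodes $p$ and $q$, then their $p$-$q$-subpaths coincide. Otherwise we could move weight $\frac12$ from either subpath to the other. By Remark~\ref{rem:walks}, $c$ would be the midpoint of two different points of $\B(G,T)$.

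Second, paths belonging to disjoint edges of the prism have no common node. To see this, regard $c$ as a sum of twelve paths of weight $\frac12$, with each $P_{a_ib_i}$ taken twice. Suppose that two of them, belonging to disjoint edges, meet in a node. Cut them there and reconnect the four parts to two walks as in the following table, which covers all cases up to symmetry.
\[
\begin{array}{c|c|cc}
 \text{old ends}&\text{new ends}&\multicolumn{2}{c}{\text{Hamiltonian cycles}}\\\hline
 a_1a_2,\ b_1b_2&a_1b_2,\ a_2b_1&a_1b_2a_2a_3b_3b_1&a_1b_1a_2b_2b_3a_3\\
 a_1a_2,\ b_1b_3&a_1b_3,\ a_2b_1&a_1b_3a_3a_2b_2b_1&a_1b_1a_2b_2b_3a_3\\
 a_1a_2,\ a_3b_3&a_1a_3,\ a_2b_3&a_1b_1b_2a_2b_3a_3&a_1b_1b_3b_2a_2a_3\\
 a_1b_1,\ a_2b_2&a_1a_2,\ b_1b_2&a_1b_1b_2b_3a_3a_2&a_1a_2b_2b_1b_3a_3
\end{array}
\]
The end pairs of the twelve walks now split into the two Hamiltonian cycles shown. So $c$ is the midpoint of two points of $\B(G,T)$, each obtained by sending a Hamiltonian cycle along walks. Being a vertex, $c$ equals both. The walks are paths, since shortening one would give another point of $\B(G,T)$ below $c$. This contradicts the assumption of Case~2.

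Consequently, two paths meet only if they have a common end $t$, and then they meet in a common initial segment. Every edge of the prism that avoids $t$ is disjoint from some edge at $t$, so $t$ lies only on its own three paths. These do not all start with the same edge, because $G$ is two-connected. Hence at most one pair of them shares an edge. Let $R_t$ be the common segment of that pair, and let $R_t$ consist of $t$ alone if there is no such pair. All intersections between paths lie in these six segments.

Suppose that $R_t$ and $R_{t'}$ have a common node $z$, where $t\ne t'$. Then $z$ lies on two paths ending in $t$ and on two paths ending in $t'$. The corresponding edges of the prism meet pairwise and do not form a star, so they form a triangle. Its three paths all contain $z$. By the first observation, each of them consists of two out of three legs that join $z$ to the terminals of the triangle. These legs meet only in $z$, and they are the segments of the three terminals. Up to subdivision, the triangle has thus been pinched.

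Every other segment $R_t$ is disjoint from the remaining ones. If it has an edge, it is, up to subdivision, a fork at $t$. So $G$ with the weights $c$ is obtained from a pinched prism by subdividing edges with non-terminal nodes. By irreducibility it is a pinched prism.

\medskip
It remains to count. In a pinched prism, a non-terminal node with three equal weights comes from a triangle. At any other non-terminal node, the unique heaviest edge leads to the terminal at which the fork was made. So the prism and all choices can be recovered from the weighted graph. The isomorphism classes are therefore the orbits of the choices under the automorphism group $S_3\times S_2$ of the prism.

There are $4^3+1=65$ choices for one triangle. A transposition fixes $2\cdot4+1=9$ of them, and a cycle of length three fixes $4+1=5$. An automorphism that combines $\sigma\in S_3$ with the exchange of the triangles fixes as many pairs of choices as $\sigma^2$ fixes choices. By Burnside's lemma the number of orbits is
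\[
 \frac{65^2+3\cdot9^2+2\cdot5^2+4\cdot65+2\cdot5}{12}=399 . \qedhere
\]
\end{proof}

Together with subdivision, gluing, and the list for $\tau\le5$ in~\cite{CK}, this determines all facets of Steiner cut dominants with at most six terminals. Exactly five graphs in Theorem~\ref{thm:six} have at most seven nodes, and they are the five found by computer in~\cite[Sect.~9]{CK}. The largest ones have $12=3\cdot6-6$ nodes, which meets the bound in Proposition~\ref{prop:CK}.

\section{Upwards validity}
\label{sec:up}

\begin{theorem}\label{thm:up}
If $c$ provides facet weights for an irreducible Steiner graph $(G,T)$ with $\tau\le7$, then $cx\ge2$ is valid, and hence facet defining, for $\cutd(G)$. For every $\tau\ge8$ there is an irreducible example in which it is not valid.
\end{theorem}

\begin{proof}
For $\tau\le7$, the vector $c$ is a routing of a half-integral point, by Theorem~\ref{thm:routing} and Proposition~\ref{prop:small}. Suppose that $c(\delta(S))<2$ for a nonempty proper subset $S$ of the nodes. Passing to the complement if necessary, we may assume that $S$ contains no terminal. Every path of the routing that meets $S$ contributes at least one to $c(\delta(S))$. So only one path meets $S$, and the nodes of $S$ have degree two. This contradicts irreducibility.

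For $\tau=8$ let $T=\{1,\dots,8\}$, and let $y$ have the weights
\[
 1\text{ on }12,34,56,78;\qquad \tfrac23\text{ on }13,27,68;\qquad \tfrac13\text{ on }15,24,35,46,48,57 .
\]
Up to relabeling, this is the member with eight nodes of Pritchard's family~\cite{Pri}. It satisfies~\eqref{eq:chain} for $\{1,2\},\{3,4\},\{5,6\},\{7\}$ and $r=8$. On this support, with $y_{24}=a$, the system gives $y_{13}=y_{27}=1-a$, $y_{15}=y_{35}=a$, and $y_{46}=y_{57}=1-2a$. Then $y_{27}+y_{57}=1$ forces $a=\frac13$, and the degree equations determine the remaining weights. So $y$ is a vertex. For $\tau>8$ we subdivide the edge $78$ according to Remark~\ref{rem:pad}.

Now fork the edges $24$ and $46$ at the terminal $4$. By Lemma~\ref{lem:fork} we obtain facet weights. The only non-terminal node $z$ has degree three. No terminal is a cut node, since the support of $y$ has none. Neither is $z$, since removing two edges of total weight $\frac23$ does not disconnect the support of $y$. So the Steiner graph is irreducible, but $\delta(z)$ has weight $\frac43<2$.
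\end{proof}

\section{Conclusion}
\label{sec:conclusion}

\paragraph*{\bf The base of the exponential.}
Theorem~\ref{thm:g} identifies $g(\tau)$ with a parameter of the subtour polytope and shows that $\log g(\tau)=\Theta(\tau)$. We have not been able to close the gap between $2^{1/2}$ and $12^{1/4}$, and we do not know whether $g(\tau)^{1/\tau}$ converges. The determinant estimate in Proposition~\ref{prop:upper} does not use that the solution of the linear system is positive, which may leave room for improvement.

\paragraph*{\bf Redundant routings.}
The description in Theorem~\ref{thm:routing} is complete for every $\tau$, but it can contain redundant inequalities, and an arbitrary pinching need not preserve facets. For $\tau\le6$ the facets are now known exactly. For larger $\tau$ it remains open to find a combinatorial criterion for a routing to define a facet.

\end{document}
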